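\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf Infinitely many souls from three shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Belegradek's theorem on vector bundles whose
total spaces carry infinitely many complete nonnegatively curved metrics
with pairwise nonhomeomorphic souls. The diffeomorphisms between the
total spaces are given by formulas, and the proof works in a larger
range of ranks.
\end{abstract}

Cheeger and Gromoll~\cite{CG} showed that every complete open manifold
with $\sec\ge 0$ is a vector bundle over a closed totally geodesic
submanifold, its soul. Belegradek~\cite{Bel} discovered that infinitely
many homeomorphism types of souls can occur as the metric varies on a
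fixed manifold. The purpose of this note is to simplify his proof.
The basic example is the following.

\begin{thm}\label{product}
For each $n\ge 4$, the manifold $S^3\times S^4\times\R^n$ carries an
infinite sequence of complete metrics with $\sec\ge 0$, no two of which
have homeomorphic souls.
\end{thm}

This is due to Belegradek for $n\ge 5$, and to Belegradek, Kwasik and
Schultz~\cite{BKS} for $n=4$. It is the case of the next theorem in which
$m=4$ and both bundles are trivial. As in~\cite{Bel}, the group $SO(3)$
acts on spheres and Euclidean spaces through the standard
inclusions.\footnote{Other orthogonal actions give no new bundles.
In rank $4$ there is no other nontrivial action. In rank $\ge 5$ a vector
bundle over $S^4$ is determined by $p_1$, and replacing the standard
representation by one with weights $\pm w_j$ multiplies $p_1$ by the
integer $\sum w_j^2$.}

\begin{thm}\label{main}
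Let $n\ge m\ge 4$. Over $S^4$, take an $S^{m-1}$-bundle $q\co S\to S^4$
and a rank $n$ vector bundle $\xi$, both with structure group $SO(3)$.
Then the total space of $q^*\xi$ carries an infinite sequence of complete
metrics with $\sec\ge 0$, no two of which have homeomorphic souls.
\end{thm}

The main theorem of~\cite{Bel} has the same conclusion under the
assumption that either $m=4$, $n>4$, or $m>4$, $n>m+3$. Both cases are
contained in Theorem~\ref{main}.

The bundles we use, their metrics, and the roles of $\pi_6(S^3)$ and of
the first Pontrjagin class all come from~\cite{Bel}. What changes is the
central step, the proof that the total spaces are diffeomorphic.
In~\cite{Bel} one builds a tangential homotopy equivalence, deforms its
restriction to the soul to an embedding by Haefliger's
theorem~\cite{Hae}, applies Siebenmann's theorem~\cite{Sie} to recognize
the ambient manifold as the normal bundle, and identifies that bundle,
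using obstruction theory and $\pi_7(BSO(n))=0$ when $m=4$.
Kapovitch, Petrunin and Tuschmann~\cite{KPT} also use~\cite{Hae,Sie} for
their examples with curvature bounds. The argument of~\cite{BKS} uses
surgery theory instead; it also applies to $S^k\times S^4\times\R^4$ with
$k>3$, which we do not treat. Here the whole step is replaced by the
following statement, whose proof needs only calculus.

\begin{prop}\label{shear}
Let $c\co S^3\to SO(m)$ be a smooth map such that $(u,x)\mapsto c(u)x$ is
homotopic to the projection $S^3\times S^{m-1}\to S^{m-1}$. Then the map
\[
(u,x,v)\mapsto\bigl(u,\ c(u)x,\ c(u)^{-1}v\bigr)
\]
of $S^3\times S^{m-1}\times\R^m$ extends to a self-diffeomorphism of
$D^4\times S^{m-1}\times\R^m$ that covers the identity of $D^4$ and is
independent of the radial coordinate near the boundary.
\end{prop}

The proposition is a nonlinear analog of Whitehead's lemma that
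$\mathrm{diag}(c,c^{-1})$ is a product of elementary
matrices~\cite{MilK}. Its proof combines two old devices. One is Klee's
trick~\cite{Kle} of moving a subset of a product by shearing it onto a
graph. The other is the linearization of a diffeomorphism by
rescaling~\cite[\S 6]{MilT}. Turning a fiber homotopy equivalence into a
fiberwise embedding is also the starting point of Hatcher's construction
of exotic disk bundles, see~\cite{Igu}.

Besides O'Neill's formula and the construction of souls in~\cite{CG}, we
quote four facts, all of which are needed in~\cite{Bel} as well.
\begin{itemize}
\item[(a)] Every principal $SO(4)$-bundle over $S^4$ has an
$SO(4)$-invariant metric with $\sec\ge 0$
(Grove and Ziller~\cite[Theorems E and F]{GZ}).
\item[(b)] $\pi_6(S^3)\cong\Z_{12}$, see~\cite{Tod}.
\item[(c)] The rank $4$ bundle over $S^4$ with the quaternionic clutching
map $x\mapsto u^kxu^{-k}$, $u\in S^3$, has $p_1=\pm 4k\iota$, where
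$\iota$ generates $H^4(S^4;\Z)$ (Milnor~\cite{Mil}).
\item[(d)] Homeomorphisms of closed smooth manifolds preserve rational
Pontrjagin classes (Novikov~\cite{Nov}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\R^4$ with the quaternions, and $SO(3)$ with the group of
rotations fixing $1$. Define $c_k\co S^3\to SO(3)$ by
$c_k(u)x=u^kxu^{-k}$. Then $c_kc_l=c_{k+l}$ pointwise, and
$k\mapsto[c_k]$ is an isomorphism $\Z\to\pi_3(SO(3))$.
Let $N_{k,l}$ be obtained by gluing the boundary of one copy of
$D^4\times S^{m-1}\times\R^n$ to the boundary of another by
\[
\varphi_{k,l}(u,x,v)=\bigl(u,\ c_k(u)x,\ c_l(u)v\bigr).
\]
This is a rank $n$ vector bundle with zero section $S_k=\{v=0\}$, the
$S^{m-1}$-bundle over $S^4$ with clutching map $c_k$. The total space of
$q^*\xi$ is one of the manifolds $N_{k,l}$.

First we show that $N_{k+12,\,l-12}$ is diffeomorphic to $N_{k,l}$.
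The group $SO(3)$ lies in the space $\Omega^3S^3$ of self-maps of $S^3$
fixing $1$, and $\pi_3(\Omega^3S^3,\mathrm{id})\cong\pi_6(S^3)$.
By~(b), the map $c_{12}$ is null-homotopic in $\Omega^3S^3$.
Suspending this homotopy $m-4$ times, we see that $c_{12}$ satisfies the
hypothesis of Proposition~\ref{shear}. The proposition, together with the
identity map on the last $n-m$ coordinates of $v$, extends
$\varphi_{12,-12}$ to a self-diffeomorphism $\Phi$ of
$D^4\times S^{m-1}\times\R^n$. Since
$\varphi_{k+12,\,l-12}=\varphi_{k,l}\circ\varphi_{12,-12}$, taking $\Phi$
on the first copy and the identity on the second gives a diffeomorphism
$N_{k+12,\,l-12}\to N_{k,l}$.

Second, $N_{k,l}$ has a complete metric with $\sec\ge 0$ and soul $S_k$.
Let $K=SO(3)\times SO(3)\cong SO(4)/\{\pm I\}$, and let $P$ be the
principal $K$-bundle over $S^4$ with clutching map $(c_k,c_l)$. This map
lifts to $SO(4)$ because $S^3$ is simply connected, so by~(a) there is a
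$K$-invariant metric on $P$ with $\sec\ge 0$. Put $M=P\times S^{m-1}$.
Then $N_{k,l}=(M\times\R^n)/K$, and the quotient of the product metric is
complete and has $\sec\ge 0$ by O'Neill's formula. To find a soul, start
the construction of~\cite{CG} at a point $[p,0]$. Rays lift to rays and
$M$ is compact, so the rays from this point are the curves
$t\mapsto[p,tv]$ with $|v|=1$. Their Busemann functions are
$[p',w]\mapsto\max_{a\in K}\langle aw,v\rangle$, and the supremum of
these functions is $|w|$. Its minimum set $S_k$ has no boundary, and
hence is a soul.

Third, the homeomorphism type of $S_k$ determines $|k|$. Write $S_k$ as
the unit sphere bundle $q_k\co S_k\to S^4$ of the rank $m$ vector bundle
$\zeta_k$ with clutching map $c_k$. Then
$TS_k\oplus\R\cong q_k^*(TS^4\oplus\zeta_k)$ and $TS^4$ is stably
trivial, so $p_1(S_k)=\pm 4k\,q_k^*\iota$ by~(c). A fixed point of
$SO(3)$ in $S^{m-1}$ gives a section of $q_k$, on which $q_k^*\iota$
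takes the value $\pm 1$. Thus the set of values of $p_1(S_k)$ on
$H_4(S_k;\Z)$ is $4k\Z$. By~(d), this set is a homeomorphism invariant.

Consequently, for every $j\ge 0$ the manifold
$N_{k,l}\cong N_{k+12j,\,l-12j}$ has a complete metric with $\sec\ge 0$
and soul $S_{k+12j}$. The souls with $k+12j\ge 0$ are pairwise
nonhomeomorphic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shear}]
Choose a smooth homotopy $h_t\co S^3\times S^{m-1}\to S^{m-1}$ with
$h_0(u,x)=x$ and $h_1(u,x)=c(u)x$. All maps below depend smoothly on $u$,
which we omit from the notation. Lift $h_t$ to
$g_t\co S^{m-1}\to SO(m)$ by solving the linear equation
\[
\dot g_t=\bigl(\dot h_th_t^{T}-h_t\dot h_t^{T}\bigr)g_t,\qquad g_0=I,
\]
whose coefficient matrix is skew-symmetric. Since $|h_t|=1$, the vector
$h_t(x)$ solves the same equation as $g_t(x)x$, with the same initial
value, so $g_t(x)x=h_t(x)$. Fix a smooth function
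$\lambda\co[0,\infty)\to[0,1]$ equal to $0$ near $0$ and to $1$ on
$[\frac12,\infty)$. The formula $G(y)=g_{\lambda(|y|)}(y/|y|)$ defines a
smooth map $G\co\R^m\to SO(m)$ such that
\begin{equation}\label{G}
G(0)=I,\qquad G(y)y=cy\quad\text{for }|y|\ge\tfrac12 .
\end{equation}
We now join the identity of $S^{m-1}\times\R^m$ to the map
$(x,v)\mapsto(cx,c^{-1}v)$ by three isotopies.

First, for $t\in[0,1]$ consider the shears
\begin{align*}
A_t(x,v)&=(x,\ v+tx),\\
B_t(x,v)&=(G(tv)x,\ v),\\
C_t(x,v)&=(x,\ v-tc^{-1}x).
\end{align*}
Each is a diffeomorphism, so $C_tB_tA_t$ is an isotopy from the identity
to $\Psi=C_1B_1A_1$. With $y=x+v$ we have
$\Psi(x,v)=\bigl(G(y)x,\ y-c^{-1}G(y)x\bigr)$. If $|v|\le\frac12$, then
$|y|\ge\frac12$, so $y=c^{-1}G(y)y$ by~\eqref{G}. Hence
\[
\Psi(x,v)=\bigl(G(x+v)x,\ c^{-1}G(x+v)v\bigr)
\qquad\text{for }|v|\le\tfrac12 .
\]

Second, for $0<s\le 1$ put $\delta_s(x,v)=(x,sv)$ and
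$\Psi_s=\delta_s^{-1}\Psi\delta_s$. Then
\[
\Psi_s(x,v)=\bigl(G(x+sv)x,\ c^{-1}G(x+sv)v\bigr)
\qquad\text{for }s|v|\le\tfrac12 .
\]
The right hand side is smooth in all variables, also at $s=0$. So the
family $\Psi_s$ extends smoothly to $s=0$, and by~\eqref{G} it is an
isotopy between $\Psi$ and the diffeomorphism
\[
\Psi_0(x,v)=\bigl(cx,\ c^{-1}G(x)v\bigr).
\]

Third, as $t$ decreases from $1$ to $0$, the diffeomorphisms
$(x,v)\mapsto\bigl(cx,\ c^{-1}G(tx)v\bigr)$ join $\Psi_0$ to
$(x,v)\mapsto(cx,c^{-1}v)$.

Reparametrize the three isotopies to be stationary near their ends, and
concatenate them. The result is a family of diffeomorphisms $\psi^u_t$,
smooth in $(t,u)\in[0,1]\times S^3$, with $\psi^u_0=\mathrm{id}$ and
$\psi^u_1(x,v)=(c(u)x,c(u)^{-1}v)$. The required extension is
\[
(ru,x,v)\mapsto\bigl(ru,\ \psi^u_{\lambda(r)}(x,v)\bigr),
\qquad 0\le r\le 1 .
\]
It is the identity near $r=0$ and does not depend on $r$ for
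$r\ge\frac12$. It is smooth and is a diffeomorphism on each fiber over
$D^4$, and hence is a diffeomorphism.
\end{proof}

\end{document}
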